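# A Better-Than-5/3 Approximation for Packing and Coloring Paths in Bidirected Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

We study directed paths in a bidirected tree, the standard model of a tree-shaped optical network. Two paths conflict if they traverse an edge in the same direction. The basic problems are to select a conflict-free set of maximum weight, and to color all paths with few colors. On general trees, the best approximation ratios for both have stood at essentially $5/3$ for about twenty-five years.

We show that if every arc lies on at most $L$ paths, then $3L$ colors suffice to give every path *two* colors, with disjoint pairs on conflicting paths. As a consequence, the natural packing LP has integrality gap at most $3/2$, and maximum weight arc-disjoint paths admits a $(1.5+\varepsilon)$-approximation for arbitrary weights and degrees. We further obtain a coloring with $(1.5+\varepsilon)L+O(\varepsilon^{-2}\log n)$ colors on any $n$-vertex tree. All algorithms are deterministic. One step of our proof resembles the partial decomposition idea of Neuwohner, Silina and Zlatin, in which a subtree is decoupled from the rest of the tree in one direction only. Finally, we raise the lower bound on the integrality gap, and on the asymptotic number of colors per unit of load, from $5/4$ to $33/26$.

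## 1 Introduction

Sharing the links of a network among competing connections is a classical source of packing and coloring problems. In an optical network, a connection keeps one wavelength along its entire route, and connections that share a fiber need different wavelengths. Each fiber carries traffic in one direction. A tree-shaped network is therefore modeled by a *bidirected tree*, which arises from a tree by replacing each edge with two opposite arcs.

We are given such a tree $T$ on $n$ vertices and a multiset $\mathcal P$ of directed paths. Two paths *conflict* if they share an arc, and a *packing* is a set of pairwise non-conflicting paths. The *load* $L$ is the largest number of paths on one arc.

**Path coloring.** The path coloring problem asks for a partition of $\mathcal P$ into as few packings as possible. It is NP-hard [13], and $L$ is a lower bound on the optimum. Following work of Raghavan and Upfal [18], the upper bound was reduced to $15L/8$ [15], to $7L/4$ [11, 14], and in 1997 to $5L/3$ by Erlebach, Jansen, Kaklamanis, Mihail and Persiano [8]. To our knowledge, $5/3$ is still the best ratio for general trees, even when $L$ is large and even for fractional colorings. The best asymptotic lower bound we know of is $5L/4$, due to Kumar and Schwabe [14]. See [4] for a survey.

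**Path packing.** In the Maximum Weight Edge-Disjoint Paths problem (MWEDP), the paths have nonnegative weights and we seek a packing of maximum weight. Erlebach and Jansen showed that this problem is APX-hard on bidirected trees, and gave $(5/3+\varepsilon)$-approximations for unit weights [6] and for arbitrary weights [7]. We are not aware of any later improvement in either case.

Our main result breaks the barrier of $5/3$. A *$2$-fold coloring* assigns a set of two colors to every path, so that conflicting paths receive disjoint sets.

**Theorem 1.1.** *Every multiset of directed paths of load at most $L$ in a bidirected tree has a $2$-fold coloring with $3L$ colors. It can be found in time polynomial in $n$ and $L$.*

Giving each color weight $1/2$ yields a fractional coloring of value $3L/2$. The theorem also has the following two consequences.

**Theorem 1.2.** *The natural LP relaxation of MWEDP on bidirected trees has integrality gap at most $3/2$. For every $\varepsilon\in(0,1]$, there is a deterministic $(1.5+\varepsilon)$-approximation algorithm whose running time is polynomial in the input size and $1/\varepsilon$.*

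**Theorem 1.3.** *For every $\varepsilon\in(0,1]$, a deterministic polynomial-time algorithm colors any multiset of directed paths of load $L$ in an $n$-vertex bidirected tree with at most $(1.5+\varepsilon)L+O(\varepsilon^{-2}\log n)$ colors.*

Theorem 1.3 improves on $5L/3$ once $L\ge C\log n$ for an absolute constant $C$, and gives ratio $3/2+o(1)$ when $L=\omega(\log n)$. For smaller loads we do not improve the bound for integral colorings. Theorems 1.1 and 1.2 need no such condition.

We also show that $5/4$ is not the right answer.

**Theorem 1.4.** *The integrality gap in Theorem 1.2 is at least $33/26>1.269$. For every even $L$, some instance of load $L$ needs at least $33L/26$ colors, even fractionally. In particular, Theorem 1.1 is tight for $L=2$.*

**Further related work.** Ratios below $5/3$ were known for trees of bounded degree. There, MWEDP [6, 7] and fractional path coloring [2] can be solved exactly. For $L=\omega(\log n)$, randomized rounding gives path coloring ratios of $1+5/(3e)+o(1)$ [2] and $1.511+o(1)$ [3]. Theorem 1.3 improves on both and removes the degree bound.

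For *binary* trees, better constants than ours are known. Caragiannis, Ferreira, Kaklamanis, Pérennes and Rivano [2] construct fractional colorings of value $7L/5$. See [1, 3] for integral colorings.

Packing paths in trees with arbitrary capacities is studied in [5, 9, 10, 12]. With unit capacities, the undirected version is polynomially solvable (see [9] for unit weights), so the difficulty here comes from the interaction of the two directions.

**Organization of the paper.** Section 2 fixes notation. Section 3 reviews the top-down approach on which we build and a related idea for covering, and Section 4 outlines ours. Sections 5 and 6 prove Theorem 1.1. Sections 7 and 8 derive Theorems 1.2 and 1.3. Theorem 1.4 is proved in Appendix A.

## 2 Preliminaries

All paths are simple and have at least one arc. Copies of a path in a multiset count as different paths. A *fractional coloring* assigns nonnegative weights to packings so that each path is covered with total weight at least $1$. Its *value* is the sum of the weights. For path weights $w$, the natural relaxation of MWEDP is

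$$
\max\Big\{\sum_{P\in\mathcal P}w_Pz_P\;:\;\sum_{P\ni a}z_P\le1\text{ for every arc }a,\ \ z\ge0\Big\}. \tag{1}
$$

We call an instance *$L$-regular* if every arc lies on exactly $L$ paths and both ends of every path are leaves. Padding of the following kind is standard [8].

**Lemma 2.1.** *It suffices to prove Theorem 1.1 for $L$-regular instances with $L\ge1$.*

*Proof.* The theorem is trivial if there are no paths. Otherwise, add one-arc paths until every arc lies on exactly $L$ paths. At every vertex, equally many paths now start and end.

At each non-leaf vertex $v$, match the paths ending at $v$ with those starting at $v$. For each matched pair, attach two new leaves $u,u'$ to $v$. Extend the ending path by the arc $(v,u)$ and the starting path by the arc $(u',v)$. Add $L-1$ copies of the path $(u',v,u)$ and $L$ copies of $(u,v,u')$.

The new instance is $L$-regular and has size polynomial in $n$ and $L$. All original conflicts persist, so a $2$-fold coloring of it induces one of the original instance. ∎

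Until the end of Section 6, the instance is $L$-regular and all colors come from a fixed palette of size $3L$. Root $T$ at a leaf, and let $T_v$ be the subtree rooted at $v$. For a non-root vertex $v$, let $\mathcal P_v^\uparrow$ be the set of paths using the arc from $v$ to its parent, and let $\mathcal P_v^\downarrow$ be the set of paths using the opposite arc.

Let $v$ be a non-leaf vertex, and denote its parent by $0$. A path through $v$ arrives from a neighbor $i$ and continues to a neighbor $j\ne i$. We call $i$ its *origin* and $j$ its *destination* at $v$. There are three kinds of paths through $v$:

- the *outgoing* paths $\mathcal P_v^\uparrow$, which have destination $0$;
- the *incoming* paths $\mathcal P_v^\downarrow$, which have origin $0$;
- the *cross paths*, whose origin and destination are children of $v$.

For a child $i$ of $v$, the set $\mathcal P_i^\uparrow$ consists of the paths with origin $i$, and $\mathcal P_i^\downarrow$ of the paths with destination $i$.

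**Proposition 2.2.** *Two paths through $v$ conflict if and only if they have the same origin or the same destination. The paths through $v$ can be partitioned, in polynomial time, into $L$ sets such that in each set every neighbor of $v$ occurs exactly once as an origin and exactly once as a destination.*

*Proof.* Two paths through $v$ that share an arc also share all arcs between that arc and $v$. This gives the first statement. For the second, view each path as an edge from its origin to its destination in a bipartite multigraph with two copies of each neighbor of $v$. This graph is $L$-regular, so by König's theorem it decomposes into $L$ perfect matchings. ∎

We refer to these sets as the *matchings at $v$*.

## 3 Comparison with previous work

### 3.1 Top-down coloring, and why it stops at 5/3

The algorithms in [8, 11, 14, 15] visit the vertices from the root downward. At $v$, the incoming and outgoing paths are already colored, and the task is to color the cross paths. It helps if many colors appear in both directions on the parent edge. If that edge sees $\alpha L$ colors, then $(1+\alpha/2)L$ colors suffice for the extension and may be necessary. The algorithm of [8] maintains $\alpha=4/3$. The same paper shows that no deterministic algorithm of this greedy kind beats $5L/3$.

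Thus it is not enough to control how many colors the two directions share. One must also control how the shared colors are spread over the paths. The fractional colorings of [2] do this by making every pair of oppositely directed paths on an edge share the same amount of color. That invariant is maintained there for binary trees only.

### 3.2 Partial decomposition, and what changes for packing

Neuwohner, Silina and Zlatin [16] study weighted Directed Tree Augmentation. They observe that it is equivalent to covering both directions of every tree edge by directed links, so it is the covering counterpart of MWEDP. They obtain a $(1.75+\varepsilon)$-approximation for bounded costs.

Their key idea is that a subtree need not be separated completely. It is enough to decouple it in *one* direction. This leads to their *willows*, instances in which links turn only at vertices decoupled in this way, and whose constraint matrices are totally unimodular. They produce willows by splitting selected links, and return the best of several solutions.

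The same phenomenon appears in our setting. If $v$ had no incoming paths, then each matching at $v$ would contain at most one precolored path, and the entire matching could copy its color.

However, the splitting operation of [16] is not available to us. A link may be replaced by two shorter links, but the two parts of a path must be selected together and colored alike. Our construction has a step loosely analogous to the idea of [16], a one-directional decoupling inside each matching.

## 4 Our contribution

Working with two colors per path has two benefits. It permits a new kind of splitting, in which a path stays intact but obtains its two colors from two different matchings. It also permits a simple invariant that spreads the shared colors evenly.

**Definition 4.1.** A $2$-fold coloring is *paired at $v$* if there is a bijection $\pi:\mathcal P_v^\uparrow\to\mathcal P_v^\downarrow$ such that every $P\in\mathcal P_v^\uparrow$ shares a color with $\pi(P)$. We call $\pi$ a *pairing*.

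**Theorem 4.2 (extension theorem).** *Let $v$ be a non-leaf vertex, and let $\varphi$ be a $2$-fold coloring of $\mathcal P_v^\uparrow\cup\mathcal P_v^\downarrow$ that is paired at $v$. In polynomial time, we can extend $\varphi$ to a $2$-fold coloring of all paths through $v$ that is paired at every child of $v$.*

A $2$-fold coloring is an ordinary coloring of the instance in which every path is doubled. The greedy lower bound of [8] does not apply to such instances, because the two copies of a path never part.

**An idealized case.** Suppose that all $3L$ colors appear on the parent edge. Then every incoming or outgoing path has one color shared with its partner, and one color that crosses the parent edge in a single direction. Give the cross paths of each matching the one-directional colors of its two precolored paths. This is a valid $2$-fold coloring. It is paired at a child $i$, provided that no matching has both of its precolored paths passing through $i$.

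**The general case.** Matchings of this last kind cannot always be avoided, and a path need not have a one-directional color. We proceed in three steps.

- We normalize the given coloring by exchanging colors between incoming paths with the same destination (Section 5).
- We remove the incoming path from each matching and keep the outgoing one. The remainder, a *layer*, receives three colors of its own. It has a *gap* at the destination of the removed path (Section 6.1).
- We fill each gap either with an incoming path that already carries one of these three colors, or with a cross path split off from another layer (Section 6.2).

After this, the layers can be colored independently (Section 6.3).

## 5 Reduction to tidy colorings

Fix $v$ and $\varphi$ as in Theorem 4.2. Each color appears on at most one outgoing path and on at most one incoming path. No outgoing path conflicts with an incoming path.

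**Definition 5.1.** The coloring $\varphi$ is *tidy* if no outgoing path has its two colors on two distinct incoming paths with the same destination.

**Lemma 5.2.** *It suffices to prove Theorem 4.2 for tidy colorings.*

*Proof.* Let $\pi$ be a pairing. Suppose that $P$ is outgoing, that $Q\ne Q'$ are incoming with destination $j$, and that

$$\varphi(P)=\{b,x\},\qquad \varphi(Q)=\{b,c\},\qquad \varphi(Q')=\{x,c'\}.$$

The four colors are distinct. We have $\pi(P)\in\{Q,Q'\}$, and by symmetry we may assume $\pi(P)=Q$. The color that $Q'$ shares with its partner is then $c'$.

Obtain $\tilde\varphi$ from $\varphi$ by setting $\tilde\varphi(Q)=\{b,x\}$ and $\tilde\varphi(Q')=\{c,c'\}$. This is a $2$-fold coloring, and $\pi$ is still a pairing. The number of incoming paths whose color set equals that of an outgoing path has increased, since neither $Q$ nor $Q'$ had this property before. Hence at most $L$ such exchanges lead to a tidy coloring. It remains to undo one exchange.

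Let $\psi$ be an extension of $\tilde\varphi$ that is paired at all children. Let $R$ and $R'$ be the partners of $Q$ and $Q'$ in the pairing at $j$. Under $\tilde\varphi$, each precolored path has either both or neither of $b$ and $x$. So interchanging $b$ and $x$ everywhere in $\psi$ gives another extension of $\tilde\varphi$, with the same pairings. Since $R$ has $b$ or $x$, and $R'$ has $c$ or $c'$, we can thus arrange that one of the following holds:

1. $c'\in\psi(R')$ and $b\in\psi(R)$;
2. $c\in\psi(R')$ and $x\in\psi(R)$.

Now restore the original colors of $Q$ and $Q'$. No conflict arises, because $Q$ and $Q'$ have the same origin and destination and together keep the same four colors. In the first case, the pairing at $j$ remains valid. In the second, we pair $R$ with $Q'$ and $R'$ with $Q$. The pairings at the other children involve neither $Q$ nor $Q'$. ∎

## 6 Layers and gaps: proving the extension theorem

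Throughout this section, $\varphi$ is tidy and $\pi$ is a pairing at $v$.

### 6.1 Layers

Number the matchings at $v$ by $t\in[L]=\{1,\dots,L\}$. *Layer $t$* is matching $t$ without its incoming path. The destination $r_t$ of that removed path is the *gap* of the layer. We use the following notation.

- For a child $i$, $\mathrm{out}_t(i)$ is the path of layer $t$ with origin $i$.
- For a child $i\ne r_t$, $\mathrm{in}_t(i)$ is the path of layer $t$ with destination $i$. It is a cross path, and it differs from $\mathrm{out}_t(i)$.
- $P_t$ is the outgoing path of layer $t$, and $p_t$ is its origin.
- $Q_t=\pi(P_t)$, and $q_t$ is its destination. Note that $Q_t$ need not be the path removed from matching $t$.
- $b_t$ is a color shared by $P_t$ and $Q_t$, and $x_t$ is the other color of $P_t$.

The $2L$ colors $b_t,x_t$ are distinct. We call the remaining $L$ colors *spare*. The color of $Q_s$ other than $b_s$ is either spare or equal to some $x_t$.

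### 6.2 Filling the gaps

We construct a permutation $\eta$ of $[L]$ such that

$$r_{\eta(s)}=q_s\qquad\text{for all } s. \tag{2}$$

We first prescribe $\eta$ on two classes of indices.

- **Class A.** $Q_s$ has the color $x_t$ for some $t\ne s$ with $r_t=q_s$. Set $\eta(s)=t$.
- **Class B.** The index $s$ is not in class A, and $r_s=q_s$. Set $\eta(s)=s$.

**Proposition 6.1.** *This partial map extends to a permutation satisfying (2).*

*Proof.* The map is injective on class A, because $x_t$ appears on at most one incoming path. It is clearly injective on class B.

Suppose that $s$ is in class A and $\eta(s)=t$. The colors of $P_t$ appear on the distinct paths $Q_t$ and $Q_s$. Tidiness gives $q_t\ne q_s=r_t$, so $t$ is not in class B. Hence the partial map is injective.

Finally, for every child $j$, both $|\{s:q_s=j\}|$ and $|\{t:r_t=j\}|$ equal the number of incoming paths with destination $j$. We can therefore complete the map separately for each $j$. ∎

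Fix such a permutation. Every remaining index $s$ has $q_s\ne r_s$, and hence $\eta(s)\ne s$. We divide these indices into two further classes.

- **Class C.** $Q_s$ has a spare color, and $p_{\eta(s)}\ne r_{\eta(s)}$.
- **Class D.** All other remaining indices.

Next, we give every layer $t$ its own spare color $y_t$. Whenever a path $Q_s$, of any class, has a spare color, that color becomes $y_{\eta(s)}$. The other spare colors appear on no precolored path, and we distribute them arbitrarily among the other layers.

For each $s$ in class D, we *split* the cross path $\mathrm{in}_s(q_s)$. It will receive one color from layer $s$ and one from layer $\eta(s)$. Every other cross path will receive both colors from its own layer.

**Definition 6.2.** Let $t\in[L]$ and $s=\eta^{-1}(t)$. The *visitor* of layer $t$ is

$$V_t=\begin{cases}\mathrm{in}_s(q_s)&\text{if $s$ is in class D},\\ Q_s&\text{otherwise.}\end{cases}$$

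For a child $i$, the *mate* of $\mathrm{out}_t(i)$ is

$$m_t(i)=\begin{cases}V_t&\text{if } i=r_t,\\ Q_t&\text{if $t$ is in class D and } i=q_t,\\ \mathrm{in}_t(i)&\text{otherwise.}\end{cases}$$

The first two cases in the definition of $m_t(i)$ are disjoint, since $q_t\ne r_t$ in class D.

**Proposition 6.3.** *For every child $i$, the map $\mathrm{out}_t(i)\mapsto m_t(i)$ is a bijection from $\mathcal P_i^\uparrow$ to $\mathcal P_i^\downarrow$.*

*Proof.* By (2), every $m_t(i)$ has destination $i$. Both sets have size $L$, so it suffices to check surjectivity.

A cross path $\mathrm{in}_s(i)$ equals $m_{\eta(s)}(i)$ if it is split, and $m_s(i)$ if it is not. An incoming path $Q_s$ with $q_s=i$ equals $m_s(i)$ if $s$ is in class D, and $m_{\eta(s)}(i)$ if it is not. ∎

### 6.3 Coloring one layer

**Lemma 6.4.** *Let $t\in[L]$. Using only the colors $b_t,x_t,y_t$, we can assign*

- *two colors to every unsplit cross path of layer $t$,*
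- *one color to the split path of layer $t$, if there is one, and*
- *one color to $V_t$, if $V_t$ is a cross path,*

*so that, taking $\varphi$ into account, the following hold.*

1. *No two conflicting paths share one of these three colors.*
2. *For every child $i$, the paths $\mathrm{out}_t(i)$ and $m_t(i)$ share one of these three colors.*

*Proof.* Let $s=\eta^{-1}(t)$, and omit the index $t$ from the notation. We call a child *satisfied* if condition 2 holds for it. If an incoming path has color $x$, let $q'$ be its destination. Otherwise, let $q'$ be a symbol different from all neighbors of $v$.

The precolored paths impose exactly the following restrictions on a cross path.

| Color | Forbidden if |
|---|---|
| $b$ | the origin is $p$, or the destination is $q$ |
| $x$ | the origin is $p$, or the destination is $q'$ |
| $y$ | the destination is $r$ and $Q_s$ has color $y$ |

No cross path of the layer has origin $p$ or destination $r$, and no two paths of the layer conflict.

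If $q\ne r$, let $E=\mathrm{in}(q)$. If $q=r$, there is no path $E$. All other cross paths of the layer are called *ordinary*. Only $E$ can be split, and it is split exactly when $t$ is in class D.

**The default coloring.** Give $\{b,y\}$ to every ordinary path. Give $\{y\}$ to $E$ if it is split, and $\{x,y\}$ if it is not.

**Claim 6.5.** *The default coloring respects the restrictions and satisfies every child $i\ne r$.*

*Proof of claim.* A restriction could only be violated if $E$ is unsplit and $q'=q$. But if $E$ exists and $q'=q$, then tidiness gives $\varphi(Q)=\{b,x\}$. So $t$ is in neither class A nor class C. It is not in class B either, because $q\ne r$. Thus $t$ is in class D and $E$ is split.

Now let $i\ne r$. If $i\ne q$, then $m(i)$ is ordinary. It shares $b$ with $P$ and $y$ with every cross path of the layer.

If $i=q$, then $\mathrm{out}(i)\ne E$, so $\mathrm{out}(i)$ has colors $\{b,x\}$ or $\{b,y\}$. It shares a color with $Q$, which is its mate when $E$ is split. When $E$ is unsplit, it shares a color with its mate $E$. ∎

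**Claim 6.6.** *Suppose that the destination of $\mathrm{out}(r)$ is not $q'$. By changing the default coloring on $\mathrm{out}(r)$ only, we can ensure that $\mathrm{out}(r)$ has color $x$ and that the conclusions of Claim 6.5 still hold.*

*Proof of claim.* If $\mathrm{out}(r)$ is $P$, or is $E$ and unsplit, then it already has $x$.

If it is $E$ and split, recolor it with $\{x\}$. A split $E$ is not a mate in this layer, so no child other than $r$ is affected.

If it is ordinary, recolor it with $\{x,y\}$. Apart from $r$, only its destination $i$ is affected. The path $\mathrm{out}(i)$ is either $P$, which has $x$, or a cross path, which has $y$. So $i$ stays satisfied. ∎

It remains to satisfy $r$, and to color the visitor if it is a cross path. We distinguish cases according to the class of $s$.

**Class A.** Here $V=Q_s$ has color $x$, so $q'=r$. The destination of $\mathrm{out}(r)$ is not $r$, and Claim 6.6 satisfies $r$.

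**Class B.** Here $s=t$, $V=Q$ and $q=r$. The path $\mathrm{out}(r)$ is $P$ or ordinary, so it shares $b$ with $V$.

**Class C.** Here $V=Q_s$ has color $y$, and $r\ne p$. So $\mathrm{out}(r)$ is a cross path and also has $y$.

**Class D.** Here $V$ is a cross path with destination $r$ and some origin $g\ne r$. The only path of the layer that conflicts with $V$ is $\mathrm{out}(g)$. We need two observations.

(a) *We have $q'\ne r$.* Suppose that a path $Q_{s'}$ with destination $r$ has color $x$. If $s'\ne t$, then $s'$ is in class A. If $s'=t$, then $s'$ is in class B. In both cases $\eta(s')=t$, so $s'=s$. This contradicts that $s$ is in class D.

(b) *If $r\ne p$, then $Q_s$ does not have color $y$.* Otherwise, $s$ would be in class C.

We now distinguish four cases.

*Case 1: $\mathrm{out}(g)=P$.* Then $p=g\ne r$. Give $y$ to $V$. This is allowed by (b) and because $P$ does not have $y$. The cross path $\mathrm{out}(r)$ has $y$ as well.

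*Case 2: $\mathrm{out}(g)=E$.* Then $g\ne p$ and $q\ne r$, and $E$ does not have $b$. So we may give $b$ to $V$. The path $\mathrm{out}(r)$ differs from $E$, so it has $b$ as well.

*Case 3: $\mathrm{out}(g)$ is ordinary, and the destination of $\mathrm{out}(r)$ is not $q'$.* Give $x$ to $V$. This is allowed by (a), and because $g\ne p$ and $\mathrm{out}(g)$ does not have $x$. Then apply Claim 6.6, which leaves $\mathrm{out}(g)$ unchanged.

*Case 4: $\mathrm{out}(g)$ is ordinary, and the destination of $\mathrm{out}(r)$ is $q'$.* Then $\mathrm{out}(r)$ is a cross path, so $r\ne p$. No other path of the layer has destination $q'$. Hence every other cross path of the layer is allowed to take $x$.

Recolor $\mathrm{out}(g)$ with $\{b,x\}$ and give $y$ to $V$, as (b) permits. This satisfies $r$, because $\mathrm{out}(r)$ has $y$. We must recheck $g$ and the destination $j$ of $\mathrm{out}(g)$. Note that $j\notin\{g,r\}$.

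The mate $m(g)$ is $Q$, an ordinary path, or an unsplit $E$. Each of these has $b$ or $x$, so $g$ is satisfied.

The mate $m(j)$ is $\mathrm{out}(g)$. The path $\mathrm{out}(j)$ has $b$ or $x$ unless it is a split $E$. In that event, recolor $E$ with $\{x\}$. This is allowed because $E\ne\mathrm{out}(r)$. It satisfies $j$, and it affects no other child because a split $E$ is not a mate in this layer. ∎

### 6.4 Proofs of Theorems 4.2 and 1.1

*Proof of Theorem 4.2.* By Lemma 5.2, we may assume that $\varphi$ is tidy. Apply Lemma 6.4 to every layer.

An unsplit cross path receives two colors from its own layer. A split path receives one color from each of the distinct layers $s$ and $\eta(s)$. The triples $\{b_t,x_t,y_t\}$ partition the palette, so condition 1 of Lemma 6.4 shows that we obtain a $2$-fold coloring. By condition 2 and Proposition 6.3, it is paired at every child. All steps take polynomial time. ∎

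*Proof of Theorem 1.1.* By Lemma 2.1, we may assume that the instance is $L$-regular. Number the $L$ paths that start at the root, and the $L$ paths that end there. Give the colors $\{2t-1,2t\}$ to the $t$-th path of each kind. This is a $2$-fold coloring that is paired at the child of the root.

Process the non-leaf vertices in order of non-decreasing depth. When we reach $v$, the colored paths are exactly those containing the root or an already processed vertex. None of these vertices lies in $T_v$. So the colored paths through $v$ are exactly the incoming and outgoing ones, and their coloring is paired at $v$ by induction. Apply Theorem 4.2.

The newly colored paths lie in $T_v$. An earlier path that conflicts with one of them has vertices both inside and outside $T_v$. It therefore passes through $v$ and was taken into account. Hence we maintain a $2$-fold coloring, and in the end every path is colored. ∎

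## 7 Best of $3N$ solutions

We turn Theorem 1.1 into a rounding algorithm, using the conversion of Erlebach and Jansen [7].

*Proof of Theorem 1.2.* Let $z$ be a rational optimum solution to (1), with value $Z$. For a positive integer $N$, take $\lfloor Nz_P\rfloor$ copies of each path $P$. This multiset has load at most $N$, so it has a $2$-fold coloring with $3N$ colors.

Copies of the same path conflict, so each color class corresponds to a packing in $\mathcal P$. Every copy belongs to two classes. The heaviest class therefore has weight at least

$$\frac{2}{3N}\sum_{P\in\mathcal P}w_P\lfloor Nz_P\rfloor. \tag{3}$$

If $N$ is a common denominator of the entries of $z$, then (3) equals $2Z/3$. This bounds the integrality gap.

For the algorithm, let $\delta=\varepsilon/3$ and $N=\lceil|\mathcal P|/\delta\rceil$. A single path is a packing, so $w_P\le Z$ for every $P$. Thus (3) is at least

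$$\frac23\Big(Z-\frac{|\mathcal P|\,Z}{N}\Big)\ge\frac23(1-\delta)Z\ge\frac{Z}{1.5+\varepsilon}.\qquad∎$$

Suppose now that $W$ wavelengths are available, and that we seek a union of $W$ packings of maximum weight. The standard repetition argument gave ratio $2.22$ for this problem in [6]. It now gives the following.

**Corollary 7.1.** *For every $W$, the maximum weight union of $W$ packings in a bidirected tree can be approximated within a factor of $2.06$ in polynomial time.*

*Proof.* We may assume $W\le|\mathcal P|$. Let $\rho=1.5+\varepsilon$, and apply Theorem 1.2 $W$ times, each time to the paths not yet selected. If the weight selected so far is $S$, then some packing of unselected paths has weight at least $(\mathrm{OPT}-S)/W$. So the final weight is at least

$$\Big(1-\big(1-\tfrac1{\rho W}\big)^W\Big)\mathrm{OPT}\ge(1-e^{-1/\rho})\,\mathrm{OPT}.$$

Since $1/(1-e^{-2/3})<2.056$, a sufficiently small constant $\varepsilon$ suffices. ∎

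## 8 From 2-fold colorings to colorings

We remove one packing at a time, and recompute the $2$-fold coloring after each removal. The packing is chosen by a potential function, in the spirit of the method of pessimistic estimators [17].

*Proof of Theorem 1.3.* Let $M=2(n-1)$ be the number of arcs, $\delta=\varepsilon/6$, and $k=\lceil\delta^{-1}\ln M\rceil$. At any time, let $\ell_a$ be the number of uncolored paths on arc $a$, and let $\Lambda=\max_a\ell_a$. Write $(\ell)_k=\ell(\ell-1)\cdots(\ell-k+1)$, and define

$$\Phi=\sum_a(\ell_a)_k,\qquad \Psi=\Phi^{1/k}.$$

While $\Lambda\ge k/\delta$, perform the following round. Apply Theorem 1.1 to the uncolored paths, obtaining $3\Lambda$ packings. Choose the one whose removal minimizes $\Phi$, and give its paths a new color.

Arc $a$ is used by exactly $2\ell_a$ of these packings. For $\ell\ge1$ we have $(\ell)_k-(\ell-1)_k=\frac k\ell(\ell)_k$. Averaged over all packings, the decrease of $\Phi$ is therefore

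$$\sum_{a:\,\ell_a\ge1}\frac{2\ell_a}{3\Lambda}\cdot\frac{k}{\ell_a}(\ell_a)_k=\frac{2k}{3\Lambda}\,\Phi.$$

An arc of maximum load shows that $\Psi\ge\Lambda-k\ge(1-\delta)\Lambda$. By Bernoulli's inequality, the value of $\Psi$ after the round is at most

$$\Psi\Big(1-\frac{2k}{3\Lambda}\Big)^{1/k}\le\Psi\Big(1-\frac{2}{3\Lambda}\Big)\le\Psi-\frac23(1-\delta).$$

Initially $\Psi\le M^{1/k}L\le e^\delta L$, and $\Psi$ is never negative. So the number of rounds is at most

$$\frac32\cdot\frac{e^\delta}{1-\delta}\,L\le\frac32\cdot\frac{L}{1-2\delta}\le\frac32(1+4\delta)L=(1.5+\varepsilon)L.$$

Once $\Lambda<k/\delta$, apply Theorem 1.1 a last time with new colors, and keep one color of each path. This adds at most $3k/\delta=O(\varepsilon^{-2}\log n)$ colors.

A round is performed only if $k\le L$, so $\Phi$ has polynomial encoding length and the algorithm runs in polynomial time. ∎

We leave open whether the additive term can be made independent of $n$.

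## Appendix A. Lower bound on the integrality gap

The bound of $5/4$ in [14] comes from five paths whose conflicts form a cycle. We use the same basic device, a path that conflicts with two oppositely directed paths, for twenty such pairs at once.

*Proof of Theorem 1.4.* **The instance.** The root has five subtrees, indexed by $\mathbb Z_5$. Each has a top vertex $c$ with children $c_1,c_2$, and each $c_j$ has two leaf children $u_j,d_j$.

For $i\in\mathbb Z_5$, there is a path $A_i$ from subtree $i$ to subtree $i+1$, and a path $B_i$ from subtree $i$ to subtree $i+2$. In every subtree, let the two leaving paths $P_1,P_2$ start at $u_1,u_2$, and let the two entering paths $Q_1,Q_2$ end at $d_1,d_2$. Add to every subtree the four paths

$$R_{11}=(u_1,c_1,d_1),\quad R_{22}=(u_2,c_2,d_2),\quad R_{12}=(c_1,c,c_2),\quad R_{21}=(c_2,c,c_1).$$

The load is $2$, and $R_{jk}$ conflicts with both $P_j$ and $Q_k$.

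**The weights.** Give each of the twenty pairs $(P_j,Q_k)$ a *value*: $1$ if both are $A$-paths, $2$ if both are $B$-paths, and $4$ otherwise. The values sum to $5(1+2+4+4)=55$. Starting from weight zero, add the value of each pair to the weights of $P_j$, $Q_k$ and $R_{jk}$. The total weight is $165$.

A packing contains at most one path of the triple $\{P_j,Q_k,R_{jk}\}$, unless it contains both $P_j$ and $Q_k$. In that case it contains exactly two. So its weight is at most $55$ plus the total value of the pairs it contains.

**Bounding the value of the pairs.** The conflicts among the ten paths through the root form the cycle $A_0,B_0,A_1,B_1,\dots,A_4,B_4$. In a maximal independent set of this cycle, consecutive members are at distance $2$ or $3$. Either all five distances are $2$, or there are two of each. Up to a shift of the indices, this leaves the following sets.

| Maximal independent set | Value of the pairs it contains |
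|---|---|
| $A_0,A_1,A_2,A_3,A_4$ | $5$ |
| $B_0,B_1,B_2,B_3,B_4$ | $10$ |
| $A_0,A_1,A_2,B_3$ | $1+1+4+4=10$ |
| $A_0,A_1,B_2,B_3$ | $1+4+4=9$ |
| $A_0,B_1,B_2,B_3$ | $2+4+4=10$ |

Hence every packing has weight at most $65$.

**Conclusion.** The vector $z\equiv1/2$ is feasible for (1) and has value $165/2$. So the integrality gap is at least $165/130=33/26$.

For even $L$, take $L/2$ copies of every path. The load is $L$, the total weight is $165L/2$, and every packing still has weight at most $65$. Every fractional coloring therefore has value at least $33L/26$.

For $L=2$, this value exceeds $5/2$. So a $2$-fold coloring needs at least $6=3L$ colors. ∎
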